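\documentclass[10pt, pre, aps, onecolumn]{revtex4-1}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\begin{document}

\title{Nematic Phase of the Heisenberg Spin Glass in $d=3$:\\ Proof of Existence and Dependence on the Hierarchical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heisenberg spins with quenched random ferromagnetic and antiferromagnetic couplings can select a common axis without selecting a direction. This nematic phase has been seen numerically, in a renormalization-group calculation with a truncated Legendre series. We prove that the exact, untruncated flow converges to the nematic sink, with no spin-glass order, on self-similar hierarchical lattices of dimension $d=3$ and of every rational dimension $d>2$. We also prove that the dimension does not determine the phase. On Migdal-Kadanoff diamond lattices with a large rescaling factor $b$ and sufficiently many branches, even $b$ gives nematic order and odd $b$ gives perpendicular order. In any fixed dimension, including $d=3$, the diamond lattices with large $b$ are disordered at every temperature.
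\end{abstract}
\maketitle

\section{Introduction: Nematic Order from Frustration and Entropy}

In an Ising spin glass, competing interactions freeze each spin in a direction that varies randomly from site to site. Vector spins can relieve the competition by turning away from each other. For classical Heisenberg spins, Tunca and Berker \cite{TB} reported a different low-temperature phase, in which distant spins are parallel or antiparallel with equal probability. They found this nematic phase for $2<d\le4$ by following a finite sample of interactions, each truncated at Legendre order 25. To our knowledge its existence has not been proved on any lattice.

We give such a proof, in $d=3$ and in every rational $d>2$ (Theorem 1 and its corollary), and identify the mechanism. Frustration first makes spins perpendicular. Along a chain of perpendicular spins, entropy then favors collinear ends if the number of links is even, and perpendicular ends if it is odd. Accordingly, we also prove that the nematic phase is absent on other hierarchical lattices, some of them three-dimensional (Theorems 2 and 3).

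Our lattices have large rescaling factors and branching numbers, and Theorem 1 covers any prescribed compact interval of positive temperatures. We do not decide the positive-temperature phase diagram of the particular $b=3$ lattices of Ref.~\cite{TB}, or of the cubic lattice.

\section{The Model and the General Method}

Unit vectors $\vec s_i\in S^2$ interact through
\begin{equation}
-\beta\mathcal H=\sum_{\langle ij\rangle}J_{ij}\,\vec s_i\cdot\vec s_j .
\end{equation}
The $J_{ij}$ are independent, equal to $-J$ with probability $p$ and to $+J$ otherwise. The temperature is $1/J>0$, and $\E$ denotes the disorder average.

The level-0 lattice is one bond. The level-$k$ lattice joins two end sites by $n$ parallel branches, each a chain of $m_k$ copies of the level-$(k-1)$ lattice. For $m_k\equiv b$ this is the diamond lattice with $n=b^{d-1}$, on which the Migdal-Kadanoff recursion \cite{MK} is exact \cite{BO}. If $m_k$ has period $\ell$, the lattice is generated by repeated self-imbedding of its level-$\ell$ graph, and its dimension is
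\begin{equation}\label{dim}
d=1+\frac{\ell\ln n}{\ln (m_1\cdots m_\ell)} .
\end{equation}

For functions of $x=\vec s\cdot\vec s\,'$ write $\int g=\frac12\int_{-1}^1g\,dx$ and $\lambda_l(g)=\int gP_l$, so that $g=\sum_l(2l+1)\lambda_lP_l$. A \emph{kernel} is a continuous $v>0$ with $\int v=1$. Integrating out a shared spin is a convolution, with $\lambda_l(g*g')=\lambda_l(g)\lambda_l(g')$ and $\|g*g'\|_\infty\le\|g\|_\infty\|g'\|_1$. Let $v_k$ be the Gibbs density of $x$ for the end spins at level $k$, and $\langle\cdot\rangle_k$ its average. Then $v_0\propto e^{\pm Jx}$ and
\begin{equation}\label{rg}
v_k\propto\prod_{i=1}^nu_i,\qquad u_i=v^{(i,1)}*\cdots*v^{(i,m_k)},
\end{equation}
where the inputs $v^{(i,j)}$ are independent copies of $v_{k-1}$. We decimate first, as in Ref.~\cite{ASB}. Moving the bonds first, as in Ref.~\cite{TB}, changes only the initial condition. As in both works, a phase is identified by the sink of its flow. The nematic sink has weight $1/2$ at each of $x=\pm1$.

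The Legendre form of this recursion was developed in Refs.~\cite{TB0,TB}, and nematic order was later found numerically for discrete cubic spins \cite{ASB}. For Ising spins on diamond lattices, spin-glass order was proved for large $n$ by Collet and Eckmann \cite{CE} and for small $n$ by Pei \cite{Pei}, who also reviews results on its absence. That quenched disorder favors perpendicular spins, while thermal fluctuations favor collinear ones, is known from Refs.~\cite{Henley,Slon}. Our division into good and rare bad bonds follows a standard multiscale strategy \cite{BK}, and the moment recursion for the bad bonds is in the spirit of Refs.~\cite{CEGM,DR}.

We use the following published facts.

(i) Legendre polynomials \cite{Szego}. For $l\ge1$ and $j\le2$, $|P_l^{(j)}|\le l^{2j}$ on $[-1,1]$. For $|x|\le x_0<1$, $|P_l^{(j)}|\le Cl^{j-1/2}$ and $|P_l|\le1-c$. For $l=2,4,6,\dots$, $P_l(0)=-\frac12,\frac38,-\frac5{16},\dots$, decreasing in modulus.

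(ii) The heat kernel $Q_t=\sum_l(2l+1)e^{-tl(l+1)}P_l$ satisfies $Q_t(\cos\gamma)\ge t^{-1}e^{-\gamma^2/4t}$ \cite{CY}. As $t\to0$ it equals $t^{-1}e^{-\gamma^2/4t}[1+O(t+\gamma^2)]$ for $\gamma\le\pi/2$, and it is $O(e^{-c/t})$ for $\gamma\ge\pi/2$ \cite{heat}.

(iii) The kernel $f\propto e^{Jx}$ has $\lambda_l=I_{l+1/2}(J)/I_{1/2}(J)$, and $\lambda_{l+1}\lambda_{l-1}<\lambda_l^2$ \cite{Turan}.

The constants $C,c>0$ never depend on $n$, $k$, $p$, the disorder, or the scales $t,m$ below. In Lemma 4 and Theorem 2 they are absolute. Elsewhere they may depend on the fixed parameters $b,\eta,J_0$. We write $a\asymp a'$ for $ca'\le a\le Ca'$.

\section{Renormalization-Group Inequalities for Non-Uniform Interactions}

For a kernel $v$ define
\begin{equation}
\tau=\sup_x\frac{|v(x)-v(-x)|}{v(x)+v(-x)},\quad \Delta=\min(2,\|v-1\|_\infty),\quad M=1-\lambda_2,\quad R=\frac{\sup v}{\inf v}.
\end{equation}
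Under convolution $M$ is subadditive, and $R$ is at most the smallest $R$ of the factors.

Even and odd parts convolve separately, so $\tau$ is submultiplicative in series. In parallel, $\tanh^{-1}\tau$ is subadditive, and hence so is $\tau$. Next, $u_i-1$ is the convolution of the functions $v^{(i,j)}-1$, and $\|v-1\|_1\le\Delta(v)$, so $\Delta$ is also submultiplicative in series. In parallel, put $\Sigma=\sum_i\Delta(u_i)$. If $\Sigma\le1/4$, the product lies in $[1-\Sigma,e^\Sigma]$, so $\Delta(v_k)\le8\Sigma$. For larger $\Sigma$ this bound is trivial. By independence,
\begin{equation}\label{contr}
\E\tau(v_k)\le n[\E\tau(v_{k-1})]^{m_k},\qquad \E\Delta(v_k)\le8n[\E\Delta(v_{k-1})]^{m_k}.
\end{equation}

\subsection{Chains of non-collinear bonds}

\begin{lemma}
Suppose that $N\ge5$ of the kernels in a convolution $u$ are at most $A$ on $|x|\ge x_0$, where $x_0<1$. Then $\|u-1\|_\infty\le Ce^{-cN}$, with $C,c$ depending only on $A$ and $x_0$.
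\end{lemma}
\begin{proof}
Each such kernel has $|\lambda_l|\le Cl^{-1/2}$, by (i) on $|x|<x_0$ and by the Schwarz inequality on the rest. At least half of its mass lies in $|x|\le\max(x_0,1-1/2A)$, so also $|\lambda_l|\le1-c$ for $l\ge1$. Hence $\|u-1\|_\infty\le(1-c)^{N-5}\sum_{l\ge1}(2l+1)(Cl^{-1/2})^5$.
\end{proof}

For $\delta\le1/2$, call a kernel a \emph{$\delta$-ring} if it is at most $\delta^{13}$ on $|x|\ge\delta$. A chain of $b$ exactly perpendicular links has the kernel
\begin{equation}\label{wb}
w_b=\sum_l(2l+1)P_l(0)^bP_l=1+5(-\tfrac12)^bP_2+O\big((\tfrac38)^b\big),
\end{equation}
where the error is in the $C^2$ norm as $b\to\infty$. For large $b$, the even function $w_b$ is therefore uniformly convex if $b$ is even and uniformly concave if $b$ is odd.

\begin{lemma}
For $b\ge30$, a convolution of $b$ $\delta$-rings equals $\hat u+O(\delta^{13})$ uniformly, where $\hat u$ is even and $\|\hat u-w_b\|_{C^2}\le C\delta^2$.
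\end{lemma}
\begin{proof}
Restricting every factor to $|x|<\delta$ changes the convolution by at most $b\delta^{13}$. By (i), a restricted factor has $|\lambda_l|\le Cl^{-1/2}$ for $l\ge1$. It has $|\lambda_l|\le Cl^{1/2}\delta$ for odd $l$, and $|\lambda_l-P_l(0)|\le C(l+1)^{3/2}\delta^2$ for even $l$. The odd part of the convolution is thus at most
\[
C\sum_l l\,\min(l^{1/2}\delta,l^{-1/2})^b\le C\delta^{b/2-2}\le C\delta^{13}.
\]
The even part differs from $w_b$ in $C^2$ by at most $C\delta^2\sum_{l\ge1}l^{13/2-(b-1)/2}$, and this sum converges.
\end{proof}

\subsection{Kernels near the nematic sink}

Put $y=1-|x|$ and $H_t(x)=\frac12[Q_t(x)+Q_t(-x)]$, so that $H_t*H_{t'}=H_{t+t'}$. Define
\begin{equation}
\|g\|_t=\|g\|_1+t\|g\|_\infty,\qquad
\N_t(g)=\max\Big\{\|g\|_\infty,\ t^{-1}\!\int|g|,\ t^{-2}\!\int(1-P_2)|g|\Big\}.
\end{equation}
For small $t$, fact (ii) and the Legendre series give
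\begin{equation}\label{H}
\|H_t-(2t)^{-1}e^{-y/2t}\|_t\le Ct,\qquad H_t'(1)\asymp t^{-2},\qquad |(H_t*g)^{(j)}|\le Ct^{-1-j}\|g\|_1\quad(j\le2).
\end{equation}
The function $H_t*g$ is always even.

Fix $0<\eta\le1/4$ and put $\epsilon=n^{-1+\eta}$. A kernel is \emph{good at scale $t$} if $\|v-H_t\|_t\le\epsilon$ and $M(v)\le10t$. Otherwise it is \emph{bad}. Its \emph{damage} is $W=aa'$, where
\begin{equation}
a=\max\{1,\ t\sup v,\ M(v)/t\},\qquad a'=\max\{1,\ (t\inf_{y\le t}v)^{-1}\}.
\end{equation}
For $F>0$, $t\le C/n$ and large $n$ we have two criteria:
\begin{align}
F\ge1\text{ on }\{y\le t\}&\ \Longrightarrow\ W\big(F/\textstyle\int F\big)\le\N_t(F),\label{crit1}\\
\N_t(F-e^{-y/2t})\le Cn^{-1+\eta/2}&\ \Longrightarrow\ F/\textstyle\int F\text{ is good}.\label{crit2}
\end{align}
For the first, $\int F\ge t$, so $a\le t\N_t(F)/\int F$ and $a'\le t^{-1}\int F$. The second follows from Eq.~(\ref{H}) and $1-P_2\le3y$, which gives $M\le6t+o(t)$.

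Call a branch kernel \emph{regular at scale $\Theta\le1$} if $M(u)\le C\Theta$ and $u=\hat u+O(n^{-5}/\Theta)$, where $\hat u$ is even and
\begin{equation}\label{reg}
\hat u(1)\asymp\Theta^{-1},\qquad|\hat u^{(j)}|\le C\Theta^{-1-j}\ \ (j\le2),\qquad \hat u(x)\le\hat u(1)\,[1-c\min(y/\Theta,1)].
\end{equation}
Its \emph{slope} $\hat u'(1)/\hat u(1)$ is then $\asymp1/\Theta$. For small $\Theta$, $H_\Theta$ satisfies Eq.~(\ref{reg}). This follows from Eq.~(\ref{H}), using Taylor's formula when $y/\Theta$ is small and the exponential approximation otherwise.

\begin{lemma}
Let $G=\prod_iu_i/\hat u_i(1)$ be a product over at most $n$ regular branches, let $h$ be the sum of their slopes, and let $t\asymp\Theta/n$. For large $n$, $G\le C$ everywhere and $G\ge c$ on $\{y\le t\}$. If there are at least $n-1$ factors, then
\begin{equation}
\N_t(G-e^{-hy})+\N_t\big(G\min(y/\Theta,1)\big)\le C/n .
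\end{equation}
\end{lemma}
\begin{proof}
Each factor is at most $1+Cn^{-5}$, and at least $1-C/n$ on $\{y\le t\}$. This gives the first claim.

With at least $n-1$ factors, $h\asymp1/t$. For $y\le\Theta/\sqrt n$, Taylor's formula gives $G=e^{-hy}[1+O(ny^2/\Theta^2+n^{-4})]$. For $y\le\Theta$, Eq.~(\ref{reg}) gives $G\le Ce^{-cny/\Theta}$. For $y>\Theta$ it gives $G\le Ce^{-cn}\Theta u_1$, where $\sup u_1\le C/\Theta$, $\int u_1=1$ and $M(u_1)\le C\Theta$. Inserting these three bounds in $\N_t$ proves the second claim.
\end{proof}

\section{Renormalization Group with Quenched Randomness}

\subsection{First step: frustration makes spins perpendicular}

From now on $m_1=b$ and
\begin{equation}\label{pcond}
|1-2p|^b\le n^{-1/2},
\end{equation}
which defines an interval around $p=1/2$. Let $U=f^{*b}$. By flipping spins, a first-level branch has kernel $U(\pm x)$, with the sign given by the product of its bond signs. Hence
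\begin{equation}\label{v1}
v_1(x)\propto U(x)^{(n+S)/2}\,U(-x)^{(n-S)/2},
\end{equation}
where $S$ is a sum of $n$ independent signs and $|\E S|\le\sqrt n$. For $X=S^2/n$ we have $\E X\le2$. Hoeffding's bound $\E e^{\xi(S-\E S)}\le e^{n\xi^2/2}$ gives $\E e^{X/8}\le\sqrt2\,e^{1/4}<2$.

\begin{lemma}
There is $c_*>0$ such that, for $b\ge1/c_*$ and $J\le c_*b$, with $r=\lambda_1(U)$,
\begin{equation}\label{first}
v_1(x)\le C(1+r\sqrt n)\,e^{4r|S||x|-4nr^2x^2},\qquad \ln R(v_1)\le8r|S|+5nr^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $f$ we have $\lambda_1=\coth J-1/J$ and $\lambda_2=1-3\lambda_1/J$. Both $\lambda_1$ and $\lambda_2/\lambda_1^2$ are below 1. They tend to $0$ and $3/5$ as $J\to0$, and both equal $1-1/J+O(J^{-2})$ at large $J$. So both are at most $e^{-c\min(1,1/J)}$, and their $b$th powers are at most $\omega=e^{-c/c_*}$.

By (iii), $\lambda_l(U)\le\omega r^l$ for $l\ge2$. Thus $U=1+3rx+O(\omega r^2)$ in $C^2$, with $r\le\omega$. For small $c_*$, the function $\phi=\ln U$ therefore has $|\phi'|\le4r$ and $-10r^2\le\phi''\le-8r^2$.

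By Eq.~(\ref{v1}), the even part of $\ln[v_1(x)/v_1(0)]$ lies between $-5nr^2x^2$ and $-4nr^2x^2$. Its odd part is at most $4r|S||x|$ in modulus. Finally, $1=\int v_1\ge v_1(0)\int e^{-5nr^2x^2}$ bounds $v_1(0)$.
\end{proof}

Two consequences will be needed, both for $J\le c_*b$. First, if $b$ is fixed, $J\ge J_0>0$ and $n$ is large, then $r$ is bounded below and
\begin{equation}\label{ring}
X\le n^{\eta/4}\ \Longrightarrow\ v_1\text{ is a $\delta$-ring for }\delta=n^{-1/2+\eta/4}.
\end{equation}
Second, for $b$ above an absolute constant, every convolution $u$ of $b$ first-level kernels satisfies
\begin{equation}\label{Rb}
R(u)\le3\exp\Big(\frac{224}{b}\sum_{j=1}^bX_j\Big).
\end{equation}
To see this, note that a factor with $|S|\le nr/4$ is bounded by an absolute constant on $|x|\ge1/2$. If at least half of the factors are of this kind, Lemma 1 gives $R(u)\le3$. Every other factor has $\ln R\le28r|S|\le112X$. If these form the majority, use the one with the smallest $X$.

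\subsection{Later steps: stability of the sink}

Rare regions with arbitrarily unfavorable couplings occur at every scale. The next lemma shows that they do not proliferate. Put $\nu=6/\eta$.

\begin{lemma}
Let $n$ be large, $30\le m\le n^{1-3\eta}$ and $t\le C/n$. Suppose that the inputs of a step with chain length $m$ satisfy
\[
z:=\E[W^\nu;\ \text{bad}]\le n^{-4\nu-5}
\]
at scale $t$. Then the output satisfies the same bound at a nonrandom scale $t'\asymp mt/n$.
\end{lemma}
\begin{proof}
Put $\Theta=mt$. Both $\Theta$ and $m\epsilon$ are $o(1)$. Call a branch \emph{spoiled} if it contains a bad input.

\emph{Good chains.} Write $N\le m$ good kernels as $H_t+e_j$ and expand their convolution. A term with $q<N$ factors $e_j$ contains $H_{(N-q)t}$. It is even, and its $j$th derivative is at most $C\epsilon^q[(N-q)t]^{-1-j}$. There are at most $N^q/q!$ such terms, and $N/(N-q)\le q+1$. The convolution therefore equals
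\begin{equation}\label{chain}
H_{Nt}+e+O(\epsilon^N/t),\qquad e\text{ even},\qquad|e^{(j)}|\le CN\epsilon\,(Nt)^{-1-j}\quad(j\le2),
\end{equation}
where the last term comes from $q=N$. For $N\ge m-1$ that term is $O(n^{-5}/\Theta)$. So unspoiled branches are regular at scale $\Theta$, with $\hat u=H_\Theta+e$. The same expansion shows that replacing one good input by another changes the slope by at most $C\epsilon/\Theta$.

\emph{The new scale.} Let $\tilde h$ be the sum of the $n$ slopes after every bad input has been replaced by $H_t$. Define $t'=1/(2\E\tilde h)$, so that $t'\asymp\Theta/n$ and $t'\le t$. Let $D$ be the event $|\tilde h-\E\tilde h|\le1/\Theta$. The bounded-differences inequality \cite{McD} for the $nm$ independent inputs gives
\[
\mathbb P(D^c)\le2e^{-c/(nm\epsilon^2)}\le2e^{-cn^\eta}.
\]
Let $G$ be the product in Lemma 3 over the unspoiled branches. If there is at most one bad input, then $\N_{t'}(G)\le C$. If in addition $D$ occurs, then $2ht'=1+O(1/n)$, so
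\begin{equation}\label{G}
\N_{t'}(G-e^{-y/2t'})\le C/n .
\end{equation}
With no bad input, the output thus has damage $W'\le C$, and it is good on $D$.

\emph{Spoiled branches.} Let $u$ contain $q\ge1$ bad inputs, and put $\mu=\inf_{y\le t'}u$. On $\{y\le t\}$ each bad input is at least $1/(a_j't)$. The convolution of the good inputs, if there are any, is at least $c/\Theta$ there, by Eq.~(\ref{chain}). Two equal spherical caps, each containing the other's center, overlap in a fixed fraction of their area. Applying this to each convolution in turn gives the first of the bounds
\begin{equation}\label{spoil}
\mu\ge\frac{c^q}{\Theta\prod_ja_j'},\qquad\sup u\le\frac Ct\prod_ja_j,\qquad M(u)\le C^q\Theta\prod_ja_j .
\end{equation}
The other two follow from the sup-norm inequality for convolutions and the subadditivity of $M$. Hence both $\sup(u/\mu)$ and $\N_{t'}(u/\mu)$ are at most $\prod_j(Cn^2W_j)$. Apply Eq.~(\ref{crit1}) to a constant multiple of $G\prod_{\rm spoiled}u/\mu$. For any nonempty set of bad inputs this gives
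\begin{equation}\label{multi}
W'\le\prod_{\rm bad}(Cn^2W_j).
\end{equation}

\emph{One bad input.} Suppose that there is exactly one, with damage $W$. Its branch $u$ is the convolution of that input with $m-1$ good kernels. By Eq.~(\ref{H}), the derivative bounds behind Eq.~(\ref{chain}) survive this extra convolution. So $u\le C/\Theta$, and up to $O(n^{-5}/\Theta)$ the kernel $u$ is even with derivative at most $C/\Theta^2$. Since $\mu\ge c/(\Theta W)$ is attained in $\{y\le t'\}$,
\[
|u/\mu-1|\le CW\,[\min(y/\Theta,1)+1/n].
\]
Lemma 3 now gives $\N_{t'}(Gu/\mu-G)\le CW/n$. By Eq.~(\ref{crit1}),
\begin{equation}\label{heal}
W'\le C(1+W/n).
\end{equation}
If $W\le n^{\eta/2}$, then $W'\le C$, and the output is good on $D$ by Eqs.~(\ref{crit2}) and (\ref{G}). If $W>n^{\eta/2}$, then $W'^{\,\nu}\le Cn^{-3}W^\nu$.

\emph{Summation.} Sum over the positions of the bad inputs, using independence, $nm\le n^2$, and Eq.~(\ref{multi}) when there are two or more:
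\begin{equation}
z'\le Ce^{-cn^\eta}+Cz/n+\sum_{q\ge2}\big(Cn^{2+2\nu}z\big)^q\le Cn^{-4\nu-6}.
\end{equation}
This is below $n^{-4\nu-5}$ for large $n$.
\end{proof}

\section{Nematic Phase: Convergence to the Sink in $d=3$ and in All Rational $d>2$}

\begin{theorem}
Let $0<\eta\le1/4$, let $b\ge b_0(\eta)$ be even, let $0<J_0\le J\le c_*b$, and let $n\ge n_0(\eta,b,J_0)$. Assume Eq.~(\ref{pcond}), $m_1=m_2=b$, and $b\le m_k\le n^{1-3\eta}$ for all $k$. Then for all $k\ge2$ and all odd $l$,
\begin{equation}
\E\langle P_2(x)\rangle_k\ge1-n^{-2\eta(k-1)},\qquad \E\,|\langle P_l(x)\rangle_k|\le n^{-2^{k-1}} .
\end{equation}
In particular, $v_k$ converges weakly, in probability, to the nematic sink. The spin-glass correlation $\E\langle x\rangle_k^2$ tends to zero.
\end{theorem}
\begin{proof}
Call a second-level branch spoiled if one of its $b$ inputs has $X>n^{\eta/4}$. Take $\delta=n^{-1/2+\eta/4}$, so that $\delta^{13}\le n^{-5}$. By Eq.~(\ref{ring}), Lemma 2 and the convexity of $w_b$, an unspoiled branch is regular at scale $\Theta=1$. Its slope is $h_b[1+O(\delta^2)]$, where $h_b=w_b'(1)/w_b(1)>0$.

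Put $t_2=1/(2nh_b)$. If no branch is spoiled, then $v_2$ is good at scale $t_2$, by Lemma 3, Eq.~(\ref{crit2}) and $\delta^2=n^{-1+\eta/2}$. Otherwise apply Eq.~(\ref{crit1}) to a constant multiple of $G\prod_{\rm spoiled}u/\inf u$. Since $t_2\asymp1/n$, this gives
\[
W(v_2)\le Cn^2\prod_{\rm spoiled}R(u).
\]
Choose $b_0$ so large that $224\nu/b\le1/16$. By Eq.~(\ref{Rb}) and $\E e^{X/8}<2$,
\[
\kappa:=\E[R(u)^\nu;\ u\text{ spoiled}]\le3^\nu\,b\,2^b\,e^{-n^{\eta/4}/16}.
\]
Hence $\E[W(v_2)^\nu;\ \text{bad}]\le(Cn^2)^\nu[(1+\kappa)^n-1]\le n^{-4\nu-5}$ for large $n$.

Lemma 5 now applies at every later level, with scales $t_k\le Cn^{-3\eta}t_{k-1}$. Good kernels have $M\le10t_k$ and bad ones have $M\le Wt_k$. So $\E M(v_k)\le11t_k$, which gives the first inequality.

An unspoiled second-level branch has $\tau\le Cn^{-5}$. The probability that some branch is spoiled is at most $n\kappa$. Thus $\E\tau(v_2)\le n^{-3}$. Equation (\ref{contr}) and $|\lambda_l|\le\tau$ for odd $l$ give the second inequality.
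\end{proof}

The choice $m_k\equiv b$ gives a nematic phase on the ordinary diamond lattices with large even $b$ and sufficiently large $d$. Longer chains at the later steps lower the dimension.

\begin{corollary}
For every rational $d>2$ and every compact interval of positive temperatures, there is a self-similar hierarchical lattice of dimension exactly $d$ on which the $\pm J$ Heisenberg system is nematic throughout that interval, for all $p$ in a neighborhood of $1/2$.
\end{corollary}
\begin{proof}
Write $d-1=\alpha/\beta$ with integers $\alpha>\beta\ge1$. Choose $\ell\ge3$ and $\eta$ such that $\ell\beta<(1-3\eta)(\ell-2)\alpha$. Take an even $g$ so large that $b=g^\beta$ satisfies $b\ge b_0(\eta)$ and $J\le c_*b$ on the interval. Let $m_k$ repeat the block $(b,b,m,\dots,m)$ of length $\ell$, with
\[
m=b\,j^{\ell\beta},\qquad n=g^\alpha j^{(\ell-2)\alpha}.
\]
Equation (\ref{dim}) gives dimension $d$ for every integer $j\ge1$, and Theorem 1 applies for large $j$.
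\end{proof}

For $d=3$ one may take $\eta=1/15$, the block $(b,b,m,m,m,m)$, $m=bj^6$ and $n=b^2j^8$. On each of these lattices, Eq.~(\ref{contr}) shows that the flow reaches the disordered sink $v\equiv1$ for small enough $J$. The nematic phase therefore ends at a finite temperature.

\section{Absence of the Nematic Phase: Long Chains, Odd Chains, and Zero Temperature}

\subsection{Disorder at every temperature}

\begin{theorem}
There are absolute constants $b_0,n_0,c_0>0$ with the following property. On the diamond lattice with $b\ge b_0$ and $n_0\le n\le e^{c_0b}$, under Eq.~(\ref{pcond}),
\[
\E\Delta(v_k)\le2^{-2^{k-1}}\qquad\text{for all }J>0,\ k\ge2 .
\]
In particular, for any fixed $d>1$ and $0<p<1$, the diamond lattices with large $b$ are disordered at every temperature.
\end{theorem}
\begin{proof}
We claim that there are absolute constants $A$ and $x_0<1$ such that $X\le4$ implies $v_1\le A$ on $|x|\ge x_0$.

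Granting this, each first-level kernel has that property with probability at least $1/2$. Except with probability $e^{-b/8}$, a second-level branch contains at least $b/4$ such kernels. Lemma 1 then gives $\E\Delta(v_2)\le Cne^{-cb}\le1/4$. For small $c_0$, Eq.~(\ref{contr}) gives $\E\Delta(v_{k+1})\le[\E\Delta(v_k)]^2$, and the theorem follows.

Put $K=J/b$. For $K\le c_*$ the claim follows from Eq.~(\ref{first}). For $K>c_*$ it suffices to show
\begin{equation}\label{star}
R(U)\le e^{CK},\qquad U(x)U(-x)\le e^{-cK}\,U(x')U(-x')\quad\text{for }|x|\ge x_0,\ |x'|\le c .
\end{equation}
Indeed, Eq.~(\ref{v1}) then gives $v_1(x)/v_1(x')\le e^{-cKn/2+2CK\sqrt n}\le1$ for $n\ge n_0$, and so $v_1(x)\le1/c$.

\emph{Large $K$.} We first bound $U$ from below by the usual twist argument \cite{Pfister}. Start with coinciding end spins, rotate the $j$th spin by $j\gamma/b$ about an axis normal to them, and apply Jensen's inequality. The terms odd in $\gamma$ average to zero by reflection symmetry, and each bond loses at most $J[1-\cos(\gamma/b)]$. Also $U(1)\ge1$, because all $\lambda_l(U)$ are positive. Hence
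\[
U(\cos\gamma)\ge e^{-K\gamma^2/2}.
\]
This gives $U\ge e^{-5K}$, and $U(x')U(-x')\ge e^{-2.5K}$ for $|x'|\le0.1$.

For an upper bound, let $g_\alpha=2\alpha e^{-\alpha(1-x)}$. Direct integration gives
\[
g_J*g_\alpha=4J\alpha\,e^{-J-\alpha}\,\frac{\sinh\rho}{\rho},\qquad \rho^2=(J+\alpha)^2-2J\alpha(1-x).
\]
By its product formula, $\ln(\sinh\rho/\rho)$ is concave in $\rho^2$. Its tangent at $x=1$ yields
\[
g_J*g_\alpha\le g_{\alpha'}/L,\qquad \frac1{\alpha'}=\frac1L\Big(\frac1J+\frac1\alpha\Big),\qquad L=\coth(J+\alpha)-\frac1{J+\alpha}\in[1-1/J,1].
\]
Iterating, with $f=g_J/(1-e^{-2J})$, we obtain for $N\le b\le J/2$
\[
f^{*N}(x)\le C(J/N)\,e^{-(J/N-1)(1-x)} .
\]
In particular $U\le CK$.

Now split the chain into two halves, as equal as possible. For large $b$ and $K$, each has $J/N-1\ge1.95K$. If $x\le-0.98$, the cosines across the two halves sum to at most $\sqrt{2+2x}\le0.2$. Thus $U(x)\le CK^2e^{-3.5K}$. This proves Eq.~(\ref{star}) for $K\ge K_1$, an absolute constant.

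\emph{Intermediate $K$.} Let $c_*\le K\le K_1$. Since $\lambda_l(f)=1-l(l+1)/2J+O(J^{-2})$ and $\lambda_l(U)\le r^l\le e^{-cl}$, the kernel $U$ converges uniformly to $Q_t$ as $b\to\infty$, with $t=1/2K$. By compactness, Eq.~(\ref{star}) follows once we show
\[
Q_t(1)Q_t(-1)<Q_t(0)^2\qquad\text{for all }t>0 .
\]

For $t\ge0.4$, put $q=e^{-2t}\le0.45$. The even terms of $Q_t(1)$ sum to at most $1+5.1q^3$, the odd terms sum to at least $3q$, and $Q_t(0)\ge1-2.5q^3$. So
\[
Q_t(1)Q_t(-1)-Q_t(0)^2\le18q^3-9q^2<0 .
\]

For $t\le0.4$, comparison with an integral gives $Q_t(1)\le1+3/(2t)$. Poisson summation gives
\[
Q_t(-1)=e^{t/4}(\pi/t)^{3/2}\sum_{l\ge0}(-1)^l(2l+1)e^{-\pi^2(2l+1)^2/4t},
\]
which is bounded by its first term. With the lower bound in (ii),
\[
\frac{Q_t(1)Q_t(-1)}{Q_t(0)^2}\le(t+\tfrac32)\,\pi^{3/2}\,t^{-1/2}\,e^{t/4-\pi^2/8t}.
\]
The right side increases on $(0,0.4]$ and is below $0.85$ at $t=0.4$.
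\end{proof}

\subsection{Perpendicular order for odd $b$}

\begin{theorem}
Consider the diamond lattice with odd $b\ge b_0$, with $0<J_0\le J\le c_*b$, under Eq.~(\ref{pcond}). For every $\delta>0$ and $n\ge n_0(b,J_0,\delta)$,
\[
\limsup_{k\to\infty}\E\langle P_2(x)\rangle_k\le-\tfrac12+3\delta^2 .
\]
\end{theorem}
\begin{proof}
We may take $\delta$ small. For a branch $u$ let $\rho(u)=\sup_{|x|\ge\delta}u\,/\inf_{|x|\le\delta^2}u$. If all $b$ inputs are $\delta$-rings, Lemma 2 and the concavity of $w_b$ give $\rho\le e^{-c\delta^2}$. If at least $b/2$ of them are, Lemma 1 gives $\rho\le3$.

Suppose that every branch contains at least $b/2$ rings, and that at most $\alpha n$ branches contain a kernel that is not a ring, where $\alpha$ is a small multiple of $\delta^2$. Then the output is at most $\delta^{-2}e^{-c\delta^2n}\le\delta^{13}$ on $|x|\ge\delta$, so it is again a $\delta$-ring.

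The probability $\pi_k$ that $v_k$ is not a $\delta$-ring therefore obeys
\[
\pi_{k+1}\le n2^b\pi_k^{b/2}+2^n(b\pi_k)^{\alpha n}.
\]
For large $n$ the right side is at most $\pi_k^2$ whenever $\pi_k\le1/n$. Equation (\ref{ring}) gives $\pi_1\le1/n$. Hence $\pi_k\to0$, while $\E\langle x^2\rangle_k\le\delta^2+\delta^{13}+\pi_k$.
\end{proof}

\subsection{The nematic barrier is entropic}

The following observation holds on every series-parallel lattice, including those of Ref.~\cite{TB}. It rests on the known exactness of the Gram-matrix relaxation on such graphs \cite{LV}.

Let $e(x)$ be the ground-state energy at a fixed value $x$ of the scalar product of the end spins. It is linear for one bond and additive in parallel. In series, it is the minimum of $e_1(x_1)+e_2(x_2)$ over those $x_1,x_2$ for which the unit-diagonal $3\times3$ matrix with off-diagonal entries $x_1,x_2,x$ is positive semidefinite. This constraint is jointly convex in $(x_1,x_2,x)$. By induction, $e$ is convex for every realization of the couplings.

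Thus $2e(0)\le e(1)+e(-1)$. The two peaks of a nematic kernel are never separated by a ground-state energy barrier, so their separation must come from entropy.

\section{Conclusion}

The $\pm J$ Heisenberg spin glass has a nematic phase, without spin-glass order, on hierarchical lattices of dimension three and of every rational dimension above two. The proof uses the full renormalization-group transformation and accounts for rare frustrated regions at all scales.

The phase depends on the short-distance structure of the lattice. There are three-dimensional diamond lattices that never order, and in high dimension the parity of $b$ selects nematic or perpendicular order. It remains open whether the nematic phase of Theorem 1 extends down to zero temperature, and whether the untruncated flow for $b=3$, $n=9$ is nematic.

\end{document}
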